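\documentclass[paper=a4, fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tbf}{T_{\mathrm{bf}}}
\newcommand{\Tdf}{T_{\mathrm{df}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large Exact nearest neighbor search in $k$-d trees:\\
from shape regularity to intrinsic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of exact nearest neighbor search in a $k$-d tree depends on the intrinsic dimension of the data, a question left open in \cite{BD}. The tree cuts the coordinate of largest spread at its median, and the search prunes with bounding boxes. The $n$ data points and the query are drawn from any distribution on $\RR^d$ whose compact support has doubling dimension $\kappa$ and whose small balls have polynomially small mass. We prove that, after one random rotation, best-first search opens $d^{O(\kappa)}\log n$ nodes in expectation and depth-first search opens $d^{O(\kappa)}\log^3 n$. Without the rotation, the tree does not adapt: already for $\kappa=O(1)$, the worst expected cost is $(\log n)^{\Theta(d)}$ in fixed dimension, and is polynomial in $n$ when $d$ is of order $\log n$. The proof rests on an intrinsic form of the shape regularity criterion of \cite{BPS1,BPS2}, in which the mass of a ball replaces the $d$-th power of the diameter.
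\end{abstract}

\section{Introduction}\label{s1}

The $k$-d tree \cite{Ben,FBF} is among the most widely used data structures for nearest neighbor search. It is built by halving the sample recursively along coordinate directions. A query is answered by exploring the tree and discarding each node that is too far away to contain a better neighbor. On full-dimensional data in high dimension, almost nothing is discarded. Yet the method is often fast on data that lie near a low-dimensional set. Bazzani and Dasgupta, who recently proved lower bounds explaining the first phenomenon, write about the second: ``\textit{Characterizing $k$-d tree performance for distributions with low intrinsic dimension remains open}'' \cite{BD}.

We approach this question through an idea from regression. Bettinger, Portier and Saumard \cite{BPS1,BPS2} show that the error of a partition estimator is governed by \textit{shape regularity}, the comparison between the diameter and the volume of the cell containing the target point. They also show that splitting rules which ignore the current shape of the cell lose this property, while rules that favor long sides, such as Mondrian's, retain it. Searching turns out to depend on the same comparison. When the cell of the query is regular, its cut is unlikely to meet the nearest neighbor ball, and the other side of the cut need not be explored. The obstacle is that volume says nothing about singular distributions, and that a few distant points can dictate the direction in which a whole node is cut.

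\noindent\textit{State of the art for search costs.} Friedman, Bentley and Finkel \cite{FBF} gave a heuristic argument for logarithmic expected time. For uniform data, there are rigorous analyses of trees built by random insertion \cite{CDZ,DJZ} and of median trees with leaves of logarithmic size \cite{BD}. For bounded densities on the cube and $d\gtrsim\log n$, the search of \cite{BD} visits every leaf. For arbitrary data, cutting the longest side gives \textit{approximate} neighbors in time $O(\log^{d-1}n)$ \cite{DDG}, with an exponent that involves the ambient dimension.

\noindent\textit{State of the art for intrinsic dimension.} Dasgupta and Freund \cite{DF} exhibit sets of doubling dimension $O(\log d)$ on which a $k$-d tree needs $d$ levels to halve a diameter. Vempala \cite{Vem} proposed to rotate the data at random, and showed that the doubling dimension then governs the shrinkage of the cells. These results concern diameters and do not bound the cost of a search. The guarantees of \cite{DS,RS} concern searches without backtracking, which may return a wrong neighbor. Exact search is analyzed in \cite{MM} for uniform data on an affine subspace and a midpoint splitting rule. We know of no bound in terms of the doubling dimension for exact search in a median $k$-d tree.

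We answer the question of \cite{BD} for the largest-spread tree of \cite{FBF} searched with bounding boxes. There are three contributions.

\noindent\textbf{(i)} We define shape regularity relative to the distribution of the data. In a random basis, we prove that the node containing the query satisfies it in probability, with a factor $(d\log n)^{O(\kappa)}$ (Proposition \ref{prop:SR}). No density and no lower bound on the mass of balls are required.

\noindent\textbf{(ii)} We deduce that exact search opens $d^{O(\kappa)}\log n$ nodes in expectation in best-first order, and $d^{O(\kappa)}\log^3n$ in depth-first order (Theorem \ref{th:main} and Corollary \ref{cor:main}). The first bound has the optimal order in $n$. Both remain polylogarithmic when $\kappa$ is bounded and $d$ is polylogarithmic in $n$.

\noindent\textbf{(iii)} We show that the rotation cannot be omitted. In a fixed basis, distributions of bounded doubling dimension force a cost of order $(\log n)^{d-1}$, and a cost $n^{1/10}/\log n$ once $d$ is of order $\log n$ (Theorem \ref{th:fixed}).

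Section \ref{s2} describes the tree, the searches and the regularity criterion. Section \ref{s3} treats random bases and Section \ref{s4} fixed ones. Proofs follow the references.

\section{Search costs and shape regularity}\label{s2}

Let $d\ge2$ and $n\ge2$. Logarithms are in base $2$, and we set $H=\lceil\log n\rceil$ and $N_t=2^{H-t}$. The closed and open Euclidean balls are $B(x,\rho)$ and $B^\circ(x,\rho)$. The letter $C$ denotes an absolute constant that may change from line to line. We use the following assumptions.

\begin{enumerate}[label=(D), wide=0.5em, leftmargin=*]
\item\label{cond:D} The query $X$ and the sample points $X_1,\dots,X_n$ are independent, with a common atomless law $\mu$ on $\RR^d$ whose support $S_X$ has diameter at most $1$.
\end{enumerate}
\begin{enumerate}[label=(DIM), wide=0.5em, leftmargin=*]
\item\label{cond:dim} For some $\kappa\ge1$, the intersection of $S_X$ with any closed ball can be covered by at most $2^\kappa$ closed balls of half the radius.
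\end{enumerate}
\begin{enumerate}[label=(RES), wide=0.5em, leftmargin=*]
\item\label{cond:res} The integer $J\ge H$ satisfies $\mu(B(x,2^{-J}))\le n^{-3}$ for all $x\in S_X$.
\end{enumerate}

Assumption \ref{cond:dim} says that the doubling dimension is at most $\kappa$. It always holds with $\kappa=3d$, since $5^d$ balls suffice in $\RR^d$. Assumption \ref{cond:res} only gives a name to the number of relevant scales. Such a $J$ exists under \ref{cond:D}, and it is of order $\log n$ when small balls have polynomially small mass.

\noindent\textit{The tree.} Coordinates $x_j=\langle x,u_j\rangle$ refer to an orthonormal basis $U=(u_1,\dots,u_d)$, and rectangles have their sides parallel to this basis. We only consider situations in which, almost surely, no two sample points share a coordinate. A node $v$ has a set $S(v)$ of sample points, a cell $V(v)$, and a \textit{box} $R(v)$, which is the smallest closed rectangle containing $S(v)$. The root has the whole sample and the cell $\RR^d$. A node with one point is a leaf. For any other node, let $j(v)$ be the direction of a longest side of $R(v)$. The $\lfloor|S(v)|/2\rfloor$ points that come first in this direction form the left child, and the others form the right child. The \textit{cut} is the hyperplane $\{x_{j(v)}=c(v)\}$ midway between the two groups, and it divides $V(v)$ into the cells of the children. The tree has height $H$. For $t\le H-1$ there are $2^t\le2n/N_t$ nodes of depth $t$, and each has between $N_t/2$ and $N_t$ points.

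\noindent\textit{The searches.} Let $r(x)=\min_i\|x-X_i\|$. \textit{Best-first search} \cite{AM} keeps a queue, which initially holds the root. It repeatedly removes and \textit{opens} the node whose box is closest to $x$, stops if this node is a leaf, and otherwise inserts its children. \textit{Depth-first search} \cite{FBF} keeps the smallest distance found so far, initially $+\infty$, and is called on the root. It opens a node only if the distance from $x$ to its box is smaller than this value. It then updates the value if the node is a leaf, and otherwise calls itself on both children, starting with the one on the same side of the cut as $x$.

Both searches return an exact nearest neighbor. We write $\Tbf$ and $\Tdf$ for the numbers of nodes opened for the query $X$. Each opened node costs $O(d)$ arithmetic operations and at most three queue operations.

The nodes whose cells contain $x$ form the \textit{path} $A_0,A_1,\dots$ of $x$, where $A_t$ has depth $t$. Let $A_t'$ be the sibling of $A_t$. Every node $v$ off the path lies in the subtree rooted at exactly one $A'_t$, and we put
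\[
\rho(v)=r(x)\quad\text{for best-first search},\qquad
\rho(v)=\dist(x,S(A_t))\quad\text{for depth-first search}.
\]

\begin{proposition}\label{prop:search}
For both searches, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Every node with $\dist(x,R(v))<r(x)$ is opened.
\item Every opened node off the path satisfies $\dist(x,R(v))\le\rho(v)$.
\item If the cuts of $A_0,\dots,A_{t-1}$ are all at distance more than $r(x)$ from $x$, then every opened node is on the path or in the subtree rooted at $A_t$.
\end{enumerate}
\end{proposition}

In \cite{BPS1,BPS2}, a set is $\gamma$-shape-regular when the $d$-th power of its diameter is at most $\gamma$ times its volume. Up to a constant, the former is the volume of a ball whose radius is that diameter. Measuring both sets with $\mu$ leads to the next definition, in which $N_t/n$ stands for the mass of the node.

\begin{definition}\label{def:SR}
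A node $v$ of depth $t$ is $\gamma$-shape-regular ($\gamma$-SR) at $x$ if $x\in R(v)$ and
\[
\mu\big(B(x,\diam R(v))\big)<\gamma N_t/n .
\]
\end{definition}

\section{Trees in a random basis}\label{s3}

\subsection{A packing bound}

Throughout this section we assume \ref{cond:D}, \ref{cond:dim}, \ref{cond:res} and the following condition.

\begin{enumerate}[label=(ROT), wide=0.5em, leftmargin=*]
\item\label{cond:rot} The basis $U$ is uniformly distributed and independent of $(X,X_1,\dots,X_n)$.
\end{enumerate}

The whole tree depends on $U$, so we cannot treat the direction of a cut as independent of the node being cut. We avoid this difficulty by dominating the relevant counts with random variables that do not involve the tree.

Let $\ell\ge1$ and $L\ge1$, and let $W(x)$, $x\in S_X$, be functions of $U$ alone. We call $(L,W)$ an \textit{$\ell$-packing pair} if the following holds for every sample in $S_X$, every $x\in S_X$ and every $\delta\ge2^{-J}$: any subtree of height at most $\ell$ contains at most $W(x)$ nodes $v$ with
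\begin{equation}\label{eq:pack}
\diam R(v)\ge\delta\qquad\text{and}\qquad\dist(x,R(v))\le\delta/L .
\end{equation}

\begin{proposition}\label{prop:pack}
Let $\ell\ge1$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item In any basis, $\big(3\sqrt d,\,(\ell+1)^{2d+1}\big)$ is an $\ell$-packing pair.
\item There is an $\ell$-packing pair $(L_\ell,W_\ell)$ such that $L_\ell=32d^2(\ell+1)^8$ and
\[
\|W_\ell(x)\|_4:=\big(\EE\,W_\ell(x)^4\big)^{1/4}\le J(d\ell)^{C\kappa}\qquad\text{for all }x\in S_X .
\]
\end{enumerate}
\end{proposition}

Part (a) is a variant of the packing lemma of Dickerson, Duncan and Goodrich \cite{DDG}. Part (b) removes $d$ from the exponent. The reason is that a cut passing near $x$ can divide a small group of distant points only if that group is almost aligned with $x$ in the coordinate being cut. In a random basis, a given group rarely has such coordinates.

\subsection{Shape regularity along the path}

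From now on, $A_t$ refers to the path of the random query $X$.

\begin{proposition}\label{prop:SR}
For $0\le t\le H-1$ and $\gamma\ge1$,
\[
\PP\big(A_t\text{ is not $\gamma$-SR at }X\big)\le(dJ)^{C\kappa}\Big(\frac1\gamma+\frac1{N_t}\Big).
\]
\end{proposition}

As for the Mondrian trees of \cite{BPS2}, regularity holds in probability, with a polynomial tail. It confines the node to a ball that holds a controlled amount of mass and does not depend on $U$. This is what allows us to use the randomness of the basis a second time.

\begin{proposition}\label{prop:cut}
For $0\le t\le H-2$,
\[
\PP\big(\text{the cut of $A_t$ is within distance $r(X)$ of $X$}\big)\le(dJ)^{C\kappa}N_t^{-1/(8\kappa)} .
\]
\end{proposition}

Backtracking is therefore essentially confined to the last $O(\kappa^2\log(dJ))$ levels, where Proposition \ref{prop:pack} can be applied with a small height.

\subsection{The cost of a search}

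\begin{theorem}\label{th:main}
Under \ref{cond:D}, \ref{cond:dim}, \ref{cond:res} and \ref{cond:rot},
\[
\EE\,\Tbf\le d^{C\kappa}J\qquad\text{and}\qquad\EE\,\Tdf\le d^{C\kappa}J^3 .
\]
\end{theorem}

The expectation is over the sample, the query and the basis. Taking $J=\lceil(3\log n+\log M)/s\rceil$ gives the following consequence.

\begin{corollary}\label{cor:main}
Assume \ref{cond:D}, \ref{cond:dim} and \ref{cond:rot}. Suppose that $\mu(B(x,\rho))\le M\rho^s$ for all $x\in S_X$ and $\rho\le1$, where $M\ge1$ and $s\in(0,1]$. Then
\[
\EE\,\Tbf\le d^{C\kappa}\,\frac{\log(Mn)}{s}\qquad\text{and}\qquad
\EE\,\Tdf\le d^{C\kappa}\Big(\frac{\log(Mn)}{s}\Big)^3 .
\]
\end{corollary}

The corollary covers bounded densities on compact smooth submanifolds, Ahlfors regular measures on fractals, and finite mixtures of these, even with different dimensions. In fixed ambient dimension, it gives $\EE\,\Tbf=O(\log n)$ for all of them. This order is optimal, because the $\lfloor\log n\rfloor$ or more ancestors of the returned leaf have been opened.

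We do not claim that the factor $d^{C\kappa}$, or the cube in the depth-first bound, is optimal. Our upper bounds also rely on the largest-spread rule and on the boxes. They do not cover the variant analyzed in \cite{BD}, which cycles through the coordinates and prunes with the cells.

\section{Trees in a fixed basis}\label{s4}

\subsection{The largest-spread rule}

We now use the canonical basis $(e_1,\dots,e_d)$ and consider laws with atomless marginals.

\begin{theorem}\label{th:fixed}
\begin{enumerate}[label=(\alph*)]
\item Under \ref{cond:D}, \ref{cond:dim} and \ref{cond:res}, we have $\EE\,\Tbf\le(H+1)^{2d+1}+d^{C\kappa}J$.
\item There are absolute constants $\kappa_0$ and $H_0$ with the following property. Let $n=2^H$ with $H\ge H_0$, let $D=\lfloor H/10\rfloor$, and let $1\le q\le\min(d-1,D)$ be an integer. Then some $\mu$ satisfies \ref{cond:D}, \ref{cond:dim} with $\kappa=\kappa_0$, and \ref{cond:res} with $J=4H$, and
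\[
\min(\EE\,\Tbf,\EE\,\Tdf)\ge\frac14\binom Dq .
\]
\end{enumerate}
\end{theorem}

For fixed $d$, take $q=d-1$. The worst expected cost of best-first search over this class then lies between constant multiples of $(\log n)^{d-1}$ and $(\log n)^{2d+1}$. For $d\ge1+H/20$, take $q=\lfloor D/2\rfloor$. The cost is then at least $n^{1/10}/\log n$. When $d$ is of order $\log n$, Theorem \ref{th:main} shows that rotating the very same data brings the cost down to $(\log n)^{O(1)}$.

The example is a thin strip, together with a few distant copies of it. These copies keep attracting the cuts to directions in which the strip is thin. The strip is thus sliced lengthwise into many long nodes, and almost every query is close to all of them.

\subsection{The cyclic rule}

A rule that ignores the geometry of the node fails on the strip alone. This is the counterpart, for searching, of the failure of blind splits in \cite{BPS2}.

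\begin{proposition}\label{prop:cyclic}
Let $n=2^H$ with $H\ge H_0$. Cut the coordinates in the order $1,\dots,d,1,\dots$ and prune with the cells instead of the boxes. For some $\mu$ satisfying \ref{cond:D}, \ref{cond:dim} with $\kappa=\kappa_0$, and \ref{cond:res} with $J=4H$, depth-first search opens at least $n^{1-1/d}/2$ leaves in expectation.
\end{proposition}

\section*{Mathematical proofs}

Lemmas \ref{lem:sep} to \ref{lem:stone} are stated and proved in Section \ref{s5}. Since $d\ge2$, $\kappa\ge1$ and $H\le J$, we freely absorb factors such as $8^\kappa$ into $d^{C\kappa}$, and powers of $H$ into $(dJ)^{C\kappa}$.

A set is \textit{$a$-separated} if its points are at mutual distances at least $a$. The open balls of radius $a$ around a maximal $a$-separated subset cover the set from which it is taken. All the separated sets that we fix below depend on $\mu$ and on numerical parameters, but not on $U$ or on the sample.

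For $x\in S_X$ and $n^{-3}<p\le1$, define $\tau_p(x)=\inf\{\rho:\mu(B(x,\rho))\ge p\}$. Then
\begin{equation}\label{eq:tau}
2^{-J}\le\tau_p(x)\le1,\qquad\mu\big(B^\circ(x,\tau_p(x))\big)\le p\le\mu\big(B(x,\tau_p(x))\big).
\end{equation}

\subsection*{Proof of Proposition \ref{prop:search}}

The box of a node contains the boxes of its children. In best-first search, the queue always holds the leaf of a nearest neighbor or one of its ancestors, so only nodes within distance $r(x)$ are opened. No leaf is closer than $r(x)$, so every closer node is opened before the search stops. In depth-first search, the current value never falls below $r(x)$, which gives (a). By induction on the height, this value is at most $\dist(x,S(v))$ once the call on $v$ has returned. Now (b) follows, because $A_t$ is treated before $A_t'$.

Under the hypothesis of (c), we have $B(x,r(x))\subset V(A_t)$, so $S(A_t)$ contains a nearest neighbor. If $v$ lies in the subtree of $A'_s$ with $s\le t$, then $\rho(v)=r(x)$ for both searches, while $R(v)$ lies beyond the cut of $A_{s-1}$. By (b), $v$ is not opened. \qed

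\subsection*{Proof of Proposition \ref{prop:pack}}

Let $L\ge3\sqrt d$ and $\rho=\delta/L$. If $v$ satisfies \eqref{eq:pack}, then $R(v)$ has a side of length at least $\delta/\sqrt d>2\rho$ and meets the cube $x+[-\rho,\rho]^d$. Part (a) is therefore Lemma \ref{lem:marked} with $Y=\RR^d$ and $F=\{1,\dots,d\}$.

For (b), let $\theta=1/(8d^{3/2}(\ell+1)^8)$, so that $L_\ell=4\sqrt d/\theta$. For $0\le i\le J+d$, fix a maximal $\theta2^{-i}$-separated subset $\mathcal N_i$ of $S_X$, and set
\[
\mathcal N_i(x)=\{z\in\mathcal N_i:2^{-i-1}\le\|z-x\|\le3\cdot2^{-i}\},\qquad
F(i,z)=\{j:|z_j-x_j|\le2\theta2^{-i}\}.
\]
By Lemma \ref{lem:sep}, $|\mathcal N_i(x)|\le(12/\theta)^\kappa$. We define
\[
W_\ell(x)=\sum_{i=0}^{J+d}\ \sum_{z\in\mathcal N_i(x)}(\ell+1)^{2|F(i,z)|+1}.
\]

\noindent\textit{Step 1: the packing property.} Let $v$ satisfy \eqref{eq:pack} with $L=L_\ell$. Two points of $S(v)$ are at least $\delta/\sqrt d$ apart. One of them, say $y$, thus satisfies
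\[
1\ge\|y-x\|\ge\delta/(2\sqrt d)\ge2^{-J-d}.
\]
Choose $i\in\{0,\dots,J+d\}$ with $2^{-i}\le\|y-x\|<2^{1-i}$. Then $\delta<4\sqrt d\,2^{-i}$, that is, $\rho<\theta2^{-i}$. Moreover $y\in Y:=B^\circ(z,\theta2^{-i})$ for some $z\in\mathcal N_i$, and this $z$ belongs to $\mathcal N_i(x)$.

If $j\notin F(i,z)$, then for every $y'\in Y$ the number $y'_j-x_j$ has the sign of $z_j-x_j$ and exceeds $\theta2^{-i}>\rho$ in absolute value. Lemma \ref{lem:marked} applies to $Y$ and $F(i,z)$. Hence at most $(\ell+1)^{2|F(i,z)|+1}$ nodes of the subtree lead to the pair $(i,z)$. Summing over the pairs gives the bound $W_\ell(x)$.

\noindent\textit{Step 2: the moment bound.} Let $z\in\mathcal N_i(x)$. The coordinate vector of $(z-x)/\|z-x\|$ is uniform on the sphere, and its entries indexed by $F(i,z)$ are at most $4\theta$ in absolute value. For $F\subset\{1,\dots,d\}$, Lemma \ref{lem:sphere} gives
\[
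\PP(F(i,z)=F)\le(8\theta\sqrt d)^{|F|}=\big(d(\ell+1)^8\big)^{-|F|}.
\]
It follows that $\EE(\ell+1)^{8|F(i,z)|}\le\sum_Fd^{-|F|}=(1+1/d)^d\le e$. By Minkowski's inequality,
\[
\|W_\ell(x)\|_4\le2(\ell+1)(J+d+1)(12/\theta)^\kappa\le J(d\ell)^{C\kappa}.\tag*{\qed}
\]

\subsection*{Proof of Proposition \ref{prop:SR}}

Write $N=N_t$ and $p=\gamma N/n$. The event $\mathcal E$ of Lemma \ref{lem:VC} fails with probability at most $1/n\le2/N$. We condition on $U$ and the sample, and assume that $\mathcal E$ holds.

For a node $v$ of depth $t$, the set $V(v)\setminus R(v)$ is covered by $2d$ rectangles without sample points. Summing over the nodes of depth $t$, the conditional probability that $X\notin R(A_t)$ is at most
\[
\frac{2n}N\cdot2d\cdot\frac{c_0dH}n=\frac{4c_0d^2H}{N}.
\]
If $p>1$, the second requirement of Definition \ref{def:SR} is automatic and we are done. Otherwise, it remains to bound the probability that $X\in R(A_t)$ and $\diam R(A_t)\ge\tau_p(X)$.

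For $0\le i\le J$, let $P_i=\{x\in S_X:2^{-i}\le\tau_p(x)<2^{1-i}\}$. These sets cover $S_X$ by \eqref{eq:tau}. Fix a maximal $(2^{-i}/L_H)$-separated subset $\mathcal Z_i$ of $P_i$. Each ball $B(z,2^{1-i})$ with $z\in\mathcal Z_i$ has mass at least $p$. By Lemma \ref{lem:sep}, no point lies in more than $(8L_H)^\kappa$ of these balls. Hence $|\mathcal Z_i|\le(8L_H)^\kappa/p$.

Suppose that $X\in P_i\cap R(A_t)$ and $\diam R(A_t)\ge\tau_p(X)$. Take $z\in\mathcal Z_i$ within $2^{-i}/L_H$ of $X$. Then $A_t$ satisfies \eqref{eq:pack} at $z$ with $\delta=2^{-i}$ and $L=L_H$, so it is one of at most $W_H(z)$ nodes. On $\mathcal E$, each cell of depth $t$ has mass at most $(2N+c_0dH)/n\le CdHN/n$. The conditional probability of our event is thus at most
\[
\frac{CdHN}{n}\sum_{i=0}^J\sum_{z\in\mathcal Z_i}W_H(z).
\]
By Proposition \ref{prop:pack}(b), the expectation of this quantity is at most $(dJ)^{C\kappa}N/(np)=(dJ)^{C\kappa}/\gamma$. \qed

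\subsection*{Proof of Proposition \ref{prop:cut}}

The ratio between the nearest neighbor radius and the distance to another point, which appears in Step 2, also drives the analysis of \cite{DS}. Set
\[
N=N_t,\qquad\gamma=N^{1/(4\kappa)},\qquad\Lambda=N^{1/(2\kappa)},\qquad p=\gamma N/n,\qquad\tau=\tau_{H/n}.
\]
By \eqref{eq:tau}, $\PP(r(X)>\tau(X))\le(1-H/n)^n\le1/n$. For a node $v$ of depth $t$, let
\[
Z_v=\{x\in S_X: v\text{ is $\gamma$-SR at }x,\ \ |x_{j(v)}-c(v)|\le\tau(x)\}.
\]
In view of Proposition \ref{prop:SR}, it suffices to prove that $\EE\sum_v\mu(Z_v)\le(dJ)^{C\kappa}N^{-1/(8\kappa)}$.

\noindent\textit{Step 1: eliminating the tree.} Let $x,y\in Z_v$ with $\tau(y)\le\tau(x)$. Both points lie in $R(v)$ and are close to the same cut, so
\begin{equation}\label{eq:pairs}
\mu\big(B(x,\|x-y\|)\big)<p\qquad\text{and}\qquad\min_j|x_j-y_j|\le2\tau(x).
\end{equation}
Let $\Gamma$ be the set of all pairs $(x,y)\in S_X^2$ satisfying \eqref{eq:pairs}. It depends on $U$ but not on the tree. The sets $Z_v$ are disjoint, so by symmetry $\sum_v\mu(Z_v)^2\le2(\mu\otimes\mu)(\Gamma)$.

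\noindent\textit{Step 2: distant pairs.} Suppose that $\|x-y\|>\Lambda\tau(x)$. By Lemma \ref{lem:sphere} and a union bound over $j$, the second condition in \eqref{eq:pairs} has probability at most $4d^{3/2}\tau(x)/\|x-y\|\le4d^{3/2}/\Lambda$. The first condition does not involve $U$, and for each $x$ it confines $y$ to a set of mass at most $p$. These pairs contribute at most $4d^{3/2}p/\Lambda$ to $\EE(\mu\otimes\mu)(\Gamma)$.

\noindent\textit{Step 3: close pairs.} Fix $y$ and $0\le i\le J$. Consider the points $x\in S_X$ with $\|x-y\|\le\Lambda\tau(x)$ and $2^{-i}\le\tau(x)<2^{1-i}$. A maximal $2^{-i}$-separated subset of them has at most $(8\Lambda)^\kappa$ elements, by Lemma \ref{lem:sep}. By \eqref{eq:tau}, the open balls of radius $2^{-i}$ around these elements have mass at most $H/n$ each. The close pairs therefore have total mass at most $(J+1)(8\Lambda)^\kappa H/n$.

There are at most $2n/N$ nodes of depth $t$, so the Cauchy--Schwarz inequality yields
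\[
\Big(\EE\sum_v\mu(Z_v)\Big)^2\le\frac{2n}N\,\EE\sum_v\mu(Z_v)^2
\le16d^{3/2}\frac\gamma\Lambda+4(J+1)H\frac{(8\Lambda)^\kappa}{N}.
\]
We conclude by noting that $\gamma/\Lambda=N^{-1/(4\kappa)}$ and $\Lambda^\kappa/N=N^{-1/2}$. \qed

\subsection*{Proof of Theorem \ref{th:main}}

We may assume that $\kappa\le3d$. We treat both searches together and write $T$ for either cost. Let
\[
\ell=\lceil C_1\kappa^2\log(dJ)\rceil,\qquad t_*=\max(H-\ell,0),
\]
where the absolute constant $C_1\ge1$ is chosen in Step 5.

Let $\mathcal G$ be the intersection of the event $\mathcal E$ of Lemma \ref{lem:VC} with $\{r(X)\ge2^{-J}\}$. By \ref{cond:res}, $\PP(\mathcal G^c)\le1/n+1/n^2$. Since $T\le2n$, the event $\mathcal G^c$ contributes at most $4$ to $\EE T$. All the counts below are taken on $\mathcal G$, where $2^{-J}\le\rho(v)\le1$. The path has at most $H+1$ nodes, so we only count opened nodes off the path.

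\noindent\textit{Step 1: choice of a packing pair.} We claim that some $\ell$-packing pair $(L,W)$ satisfies, with $w=\sup_x\|W(x)\|_4$,
\begin{equation}\label{eq:choice}
L\le d^C\qquad\text{and}\qquad(\ell+2)(1+w)\le d^{C\kappa}J .
\end{equation}
If $(\ell+1)^{2d+2}\le J$, take the pair of Proposition \ref{prop:pack}(a). Otherwise $\log J<(2d+2)\log(\ell+1)$. The definition of $\ell$ then gives $\ell\le Cd^3\log(\ell+1)\le Cd^3\sqrt\ell$, hence $\ell\le Cd^6$, and the pair of Proposition \ref{prop:pack}(b) is suitable. The constants in \eqref{eq:choice} depend on $C_1$.

\noindent\textit{Step 2: empty rectangles.} For $0\le i\le J$, put $a_i=2^{-i-2}/\sqrt d$ and fix a maximal $a_i$-separated subset $\mathcal Y_i$ of $S_X$. For $v$ off the path, define $i(v)$ by $2^{-i(v)}\le\rho(v)<2^{1-i(v)}$, and let $y(v)$ be the point of $\mathcal Y_{i(v)}$ closest to $X$, with a fixed rule for ties. On $\mathcal E$, for every node $v$, every $i$ and every $y\in\mathcal Y_i$,
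\begin{equation}\label{eq:beta}
\PP\big(v\text{ is off the path},\ i(v)=i,\ y(v)=y\ \big|\ U,X_1,\dots,X_n\big)\le\beta:=\frac{c_0dH^2}n .
\end{equation}
Indeed, suppose that $v$ lies in the subtree of $A_t'$. Then $A_t$ is the sibling of $v$ or of one of its ancestors, which leaves at most $H$ possibilities. The cube $K=y+[-a_i,a_i]^d$ contains $X$ and has diameter $2^{-i-1}<\rho(v)\le\dist(X,S(A_t))$. So $X$ belongs to the rectangle $K\cap V(A_t)$, which contains no sample point and has mass at most $c_0dH/n$. This proves \eqref{eq:beta}.

For $z\in S_X$ and $\Lambda\ge1$, set $\mathcal Y_i(z,\Lambda)=\mathcal Y_i\cap B(z,3\Lambda2^{-i})$. The triangle inequality and Lemma \ref{lem:sep} give
\begin{equation}\label{eq:near}
\|z-X\|\le\Lambda\rho(v)\ \Longrightarrow\ y(v)\in\mathcal Y_{i(v)}(z,\Lambda),
\qquad\qquad|\mathcal Y_i(z,\Lambda)|\le(48\Lambda\sqrt d)^\kappa .
\end{equation}

\noindent\textit{Step 3: small nodes.} Call an opened node $v$ off the path \textit{small} if $\diam R(v)<3L\rho(v)$, and \textit{large} otherwise. By Proposition \ref{prop:search}(b), all the points of a small node are within $4L\rho(v)$ of $X$. Let $m$ be the number of leaves $z$ off the path whose point is within $4L\rho(z)$ of $X$. The function $\rho$ is constant on the subtree of each $A'_t$, so every leaf below a small node is counted in $m$. Hence there are at most $2m$ small nodes.

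For best-first search, Lemma \ref{lem:stone} and \eqref{eq:choice} give
\[
\EE[m\mathbf 1_{\mathcal G}]\le(J+1)(32L)^\kappa\le d^{C\kappa}J .
\]
For depth-first search, we sum \eqref{eq:beta} over the $n$ leaves, the $J+1$ values of $i$, and the points $y$ allowed by \eqref{eq:near}. This gives
\[
\EE[m\mathbf 1_{\mathcal G}]\le n(J+1)(192L\sqrt d)^\kappa\beta\le d^{C\kappa}J^3 .
\]

\noindent\textit{Step 4: large nodes below $A_{t_*}$.} These nodes lie in the subtrees of the $A_t'$ with $t>t_*$. There are at most $\ell$ such subtrees, each of height at most $\ell$. In each of them, the large nodes satisfy \eqref{eq:pack} at $X$ with $\delta=3L\rho(v)$. Their total number is at most $\ell\,W(X)$, whose expectation is at most $\ell w$.

\noindent\textit{Step 5: the remaining large nodes.} By Proposition \ref{prop:search}(c), such nodes exist only if $t_*=H-\ell\ge1$ and one of the cuts of $A_0,\dots,A_{t_*-1}$ is within $r(X)$ of $X$. Call this event $\mathcal F$. Proposition \ref{prop:cut} gives
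\begin{equation}\label{eq:F}
\PP(\mathcal F)\le H(dJ)^{C\kappa}2^{-\ell/(8\kappa)} .
\end{equation}
Attach each remaining large node $v$ to a node $v'$, which is $v$ itself if its depth is at most $t_*$, and its ancestor of depth $t_*$ otherwise. Then $v'$ is opened, is off the path, and satisfies $\rho(v')=\rho(v)$. As in Step 4, at most $1+W(X)$ nodes are attached to a given $v'$.

We can also bound this number by $1+W(y(v'))$. Indeed, with $i=i(v')$, an attached node has $\diam R(v)\ge3L2^{-i}$ and $\dist(y(v'),R(v))\le\rho(v')+a_i\le3\cdot2^{-i}$. It therefore satisfies \eqref{eq:pack} at $y(v')$ with $\delta=3L2^{-i}$.

Consider first the nodes $v'$ with $\diam R(v')\ge L_H\rho(v')$. The subtree of each $A'_t$ contains at most $W_H(X)$ of them. By H\"older's inequality, \eqref{eq:F} and Proposition \ref{prop:pack}(b), the expected number of nodes attached to them is at most
\begin{align}
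\EE\big[\mathbf 1_{\mathcal F}\,HW_H(X)(1+W(X))\big]
&\le H\,\PP(\mathcal F)^{1/2}\sup_x\|W_H(x)\|_4\,(1+w)\notag\\
&\le(dJ)^{C_0\kappa}\,2^{-\ell/(16\kappa)}(1+w).\label{eq:3a}
\end{align}

For any other $v'$, all the points of $S(v')$ are within $2L_H\rho(v')$ of $X$. By \eqref{eq:near}, $y(v')$ belongs to $\mathcal Y_{i(v')}(z,2L_H)$ for \textit{every} $z\in S(v')$. By \eqref{eq:beta}, given $U$ and the sample, the expected number of nodes attached to such $v'$ is at most
\[
\beta\sum_{v':\ \mathrm{depth}(v')\le t_*}\ \frac1{|S(v')|}\sum_{z\in S(v')}\ \sum_{i=0}^J\ \sum_{y\in\mathcal Y_i(z,2L_H)}(1+W(y)).
\]
For each sample point $z$, the sum of $1/|S(v')|$ over the nodes of depth at most $t_*$ that contain $z$ is at most $\sum_{t\le t_*}2/N_t\le4\cdot2^{-\ell}$. The last display is thus at most
\[
4\cdot2^{-\ell}\beta\sum_{b=1}^n\sum_{i=0}^J\ \sum_{y\in\mathcal Y_i(X_b,2L_H)}(1+W(y)).
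\]
The index sets no longer depend on $U$, while $W(y)$ depends on $U$ alone. The expectation is therefore at most
\begin{equation}\label{eq:3b}
4\cdot2^{-\ell}\beta n(J+1)(96L_H\sqrt d)^\kappa(1+w)\le(dJ)^{C_0\kappa}\,2^{-\ell}(1+w).
\end{equation}
The absolute constant $C_0\ge1$ in \eqref{eq:3a} and \eqref{eq:3b} does not depend on $C_1$. We take $C_1=16C_0$, so that each of these two bounds is at most $1+w$.

Adding up the contributions, we obtain
\[
\EE T\le4+(H+1)+2\,\EE[m\mathbf 1_{\mathcal G}]+(\ell+2)(1+w).
\]
The theorem follows from Step 3 and \eqref{eq:choice}. \qed

\subsection*{Proof of Theorem \ref{th:fixed}}

For (a), suppose that $r(X)\ge2^{-J}$. The complementary event contributes at most $1$ to the expectation. Every opened node is within $r(X)$ of $X$. By Proposition \ref{prop:pack}(a), at most $(H+1)^{2d+1}$ of them have $\diam R(v)\ge3\sqrt d\,r(X)$. All the points of the other opened nodes are within $4\sqrt d\,r(X)$ of $X$, so there are at most twice as many of these nodes as there are sample points in that ball. Lemma \ref{lem:stone} concludes. We now prove (b), with $H_0\ge40$ large enough.

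\noindent\textit{Step 1: the distribution.} Set $\eta=2^{-2D}$ and $\varepsilon=2^{-q-3}n^{-2}/\sqrt d$. Let $s$ and $y$ be uniform on $[0,1]$. Let the \textit{label} $a$ take each of the values $1,\dots,q$ with probability $\eta$, and the value $0$ with probability $1-q\eta\ge3/4$. The three variables are independent, and $\mu$ is the law of
\[
(\varepsilon s,\dots,\varepsilon s,\,2^{-q-1}y)+w_a,\qquad\text{where }w_0=0\text{ and }w_j=2^{-j}e_j\text{ for }1\le j\le q .
\]
The marginals are atomless and the support has diameter less than $1$. Looking at the last coordinate, a ball of radius $2^{-4H}$ has mass at most $2^{q+2-4H}\le n^{-3}$.

The support is the union of the translates $\Pi+w_a$ of a planar rectangle $\Pi$. For $j\ge1$, the translate $\Pi+w_j$ is at distance at least $2^{-j-1}$ from all the others. Consider a ball of radius $\rho$. If it meets a translate with $2^{-j}>4\rho$, it meets no other one. Otherwise, it meets at most five translates with $2^{-j}>\rho/8$, and the remaining translates lie within $\rho/8$ of $\Pi$. In both cases, the part of the support in the ball is within $\rho/8$ of at most six planar discs of radius $2\rho$. It is therefore covered by a bounded number of balls of radius $\rho/2$, which gives \ref{cond:dim} with an absolute $\kappa_0$.

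\noindent\textit{Step 2: a typical sample.} Consider the events $\{s\in I\}$ and $\{a=j,\,s\in I,\,y\in I'\}$, where $I$ and $I'$ are intervals. Their shatter coefficient is at most $(q+2)(n+1)^4$. By the Vapnik--Chervonenkis inequality \cite[Theorem 12.5]{DGL}, all their empirical frequencies are within $n^{-1/3}$ of their probabilities, except with probability at most $8(q+2)(n+1)^4e^{-n^{1/3}/32}\le1/2$. We fix such a sample. Since $n^{-1/3}<\min(2^{-3D-1},2^{-D-5})$, it has two properties.
\begin{enumerate}[label=(\roman*)]
\item Each label $j\ge1$ is carried by at least one point, and by at most $2\eta n<2^{-D}n$ points.
\item If at least $2^{-D}n$ points have $s\in I$, then $I$ has length at least $2^{-D-1}$. The points with $s\in I$ then include every label, a point of label $0$ with $y\le1/8$, and a point of label $0$ with $y\ge7/8$.
\end{enumerate}

\noindent\textit{Step 3: the top of the tree.} For $1\le j\le q$, say that a node has \textit{type $j$} if it consists of a nonempty set of points of label $j$, together with all the points of label $0$ or larger than $j$ whose $s$ lies in some interval. Call it a \textit{needle} if it consists of all the points of label $0$ whose $s$ lies in some interval. The root has type $1$.

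Let $v$ have type $j$ and depth less than $D$. By (i), fewer than half of its points have label $j$. The side of $R(v)$ in direction $j$ is thus at least $2^{-j}-\varepsilon$, while all the other sides are at most $2^{-j-1}+\varepsilon$. So $j(v)=j$. In this direction, the points of label $j$ come last and the other points are ordered by $s$. Hence the right child has type $j$. The left child consists of all the points of label $0$ or larger than $j$ whose $s$ lies in a subinterval, and it has at least $2^{-D}n$ points. By (ii), it has type $j+1$ if $j<q$. It is a needle if $j=q$.

Consequently, every sequence of at most $D$ moves that ends with its $q$-th left move leads from the root to a needle. There are $\sum_{t=q}^D\binom{t-1}{q-1}=\binom Dq$ such sequences.

\noindent\textit{Step 4: the query.} The variable $y$ of the query is within $n^{-2}$ of that of some sample point with probability at most $2/n$. Outside this event,
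\begin{equation}\label{eq:rlow}
r(X)\ge2^{-q-1}n^{-2}>\varepsilon\sqrt d .
\end{equation}
With probability at least $9/16$, the query has label $0$ and $y\in[1/8,7/8]$. By (ii), it is then within $\varepsilon\sqrt d$ of the box of every needle. By Proposition \ref{prop:search}(a), all the needles are opened with probability at least $\frac12\big(\frac9{16}-\frac2n\big)\ge\frac14$. \qed

\subsection*{Proof of Proposition \ref{prop:cyclic}}

Take the law of the points of label $0$ in the previous proof, with $q=1$. Every branch of the tree has $\lfloor H/d\rfloor$ cuts in direction $d$. Hence $2^{H-\lfloor H/d\rfloor}\ge n^{1-1/d}$ leaves have a cell whose last side contains the last coordinate of $X$. Each of these cells contains a point whose other coordinates lie in $[0,\varepsilon]$, so it is within $\varepsilon\sqrt d$ of $X$. Inequality \eqref{eq:rlow} holds with probability at least $1-2/n\ge1/2$. In that case none of these leaves, and none of their ancestors, can be pruned. \qed

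\section{Auxiliary lemmas}\label{s5}

We begin with three standard estimates.

\begin{lemma}\label{lem:sep}
Under \ref{cond:dim}, an $a$-separated subset of $S_X$ contained in a closed ball of radius $b\ge a$ has at most $(4b/a)^\kappa$ points.
\end{lemma}

\begin{proof}
Let $m$ be the smallest integer with $b2^{-m}<a/2$, so that $2^m\le4b/a$. Applying \ref{cond:dim} $m$ times covers the set by at most $2^{m\kappa}$ balls of radius $b2^{-m}$. Each of them contains at most one of the points.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\xi$ be uniform on the unit sphere of $\RR^d$. For $F\subset\{1,\dots,d\}$ and $\eta>0$,
\[
\PP(|\xi_j|\le\eta\text{ for all }j\in F)\le(2\eta\sqrt d)^{|F|}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\zeta/\|\zeta\|$ with $\zeta$ uniform in the unit ball, and let $\omega_m$ be the volume of the unit ball of $\RR^m$, with $\omega_0=1$. Since $|\zeta_j|\le|\xi_j|$, the probability is at most $(2\eta)^{|F|}\omega_{d-|F|}/\omega_d$. For $1\le m\le d$,
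\[
\frac{\omega_m}{\omega_{m-1}}=\int_{-1}^1(1-t^2)^{(m-1)/2}dt\ge\frac2{\sqrt m}\,e^{-1/2}\ge\frac1{\sqrt d},
\]
where we restricted the integral to $|t|\le1/\sqrt m$.
\end{proof}

\begin{lemma}\label{lem:VC}
There is an absolute constant $c_0$ such that, given $U$, the following event $\mathcal E$ has probability at least $1-1/n$: every product of intervals $R$ satisfies
\[
n\mu(R)\le2\,|\{i:X_i\in R\}|+c_0dH .
\]
\end{lemma}

\begin{proof}
These sets have at most $\mathbb S=(2n+1)^{2d}$ traces on $2n$ points. Let $\mu_n$ be the empirical measure and $\epsilon^2=4\ln(4n\mathbb S)/n$. The relative deviation inequality of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL} states that, with probability at least $1-1/n$, we have $\mu(R)-\mu_n(R)\le\epsilon\sqrt{\mu(R)}$ for all $R$. The right side is at most $(\mu(R)+\epsilon^2)/2$, so $\mu(R)\le2\mu_n(R)+\epsilon^2$.
\end{proof}

The next lemma is deterministic. Its recursion follows the idea of \cite{DDG}, with the difference that only the directions in a set $F$ are charged.

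\begin{lemma}\label{lem:marked}
Let $x\in\RR^d$, $\rho>0$, $Q=x+[-\rho,\rho]^d$ and $\mathcal H_j^\pm=\{y:\pm(y_j-x_j)>\rho\}$. Let $Y\subset\RR^d$ and $F\subset\{1,\dots,d\}$ be such that, for each $j\notin F$, the set $Y$ is contained in $\mathcal H_j^+$ or in $\mathcal H_j^-$. Mark a node $v$ if $R(v)$ meets $Q$, $R(v)$ has a side longer than $2\rho$, and $S(v)$ meets $Y$. Then a subtree of height at most $\ell$ has at most $(\ell+1)^{2|F|+1}$ marked nodes.
\end{lemma}

\begin{proof}
Leaves are not marked, and the parent of a marked node is marked. Let $e(v)\le2|F|$ be the number of half-spaces $\mathcal H_j^\pm$ with $j\in F$ that meet $R(v)$. This number cannot increase from a node to a child.

Suppose that both children of $v$ are marked, and let $j=j(v)$. The left box precedes the right box in direction $j$, and both meet $Q$. So the left box misses $\mathcal H_j^+$ and the right box misses $\mathcal H_j^-$. Both children contain a point of $Y$, which forces $j\in F$. The side of $R(v)$ in direction $j$ is its longest one, so it exceeds $2\rho$, and $R(v)$ meets $\mathcal H_j^+$ or $\mathcal H_j^-$. Therefore one of the children $v'$ has $e(v')\le e(v)-1$.

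Let $g(\ell,e)$ be the largest possible number of marked nodes in a subtree of height at most $\ell$ whose root $v$ has $e(v)\le e$. We have shown that
\[
g(\ell,e)\le1+g(\ell-1,e)+g(\ell-1,e-1),\qquad g(0,e)=g(\ell,-1)=0 .
\]
Since $\ell^{e+1}+\ell^e\le(\ell+1)^{e+1}$, induction gives $g(\ell,e)\le(\ell+1)^{e+1}-1$.
\end{proof}

The last lemma uses the exchangeability argument of Stone \cite{Sto}, with scales in place of cones.

\begin{lemma}\label{lem:stone}
Under \ref{cond:D} and \ref{cond:dim}, for every $\Lambda\ge1$,
\[
\EE\Big[\big|\{b:\|X_b-X\|\le\Lambda r(X)\}\big|\ \mathbf 1_{\{r(X)\ge2^{-J}\}}\Big]\le(J+1)(8\Lambda)^\kappa .
\]
\end{lemma}

\begin{proof}
Put $X_0=X$ and $r_a=\min_{b\ne a}\|X_a-X_b\|$, where $a$ and $b$ range over $\{0,\dots,n\}$. The left side equals $n\,\PP(\|X_1-X_0\|\le\Lambda r_0,\ r_0\ge2^{-J})$. By exchangeability, this is the expected number of indices $a\ne1$ such that $\|X_1-X_a\|\le\Lambda r_a$ and $r_a\ge2^{-J}$. For each $0\le i\le J$, the corresponding points with $2^{-i}\le r_a<2^{1-i}$ are $2^{-i}$-separated and lie in $B(X_1,2\Lambda2^{-i})$. By Lemma \ref{lem:sep}, there are at most $(8\Lambda)^\kappa$ of them.
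\end{proof}

\end{document}
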